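\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\vm}{\boldsymbol{m}}
\DeclareMathOperator{\Ad}{Ad}
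\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\st}{st}

\title[Integer points on products of polynomial trajectories]{Equidistribution of integer points on products of polynomial trajectories on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a lattice in a simple real algebraic group $G$, and let $\Theta:\R^k\to G$ be a polynomial map that generates $G$ and is proximal. Proximality is automatic in $SL_2(\R)$. We prove that, for a fixed large $s$, the points $\Theta(\vn_s)\cdots\Theta(\vn_1)x$ equidistribute in $G/\Gamma$ with a power saving as the $\vn_j$ run over the integer points, or the prime points, of expanding boxes. This holds for every $x$ when $\Gamma$ is a cocompact arithmetic lattice and $\Theta$ has algebraic coefficients. For an arbitrary lattice, it holds for every $x$ and every mesh size outside a set of Hausdorff dimension zero. The degree of $\Theta$ is arbitrary. Thus the discrete equidistribution problem of Shah and Margulis has a positive answer, in these cases, after boundedly many self-convolutions.

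The proof relies on the submodularity of coarse dimension, Marstrand's projection argument and decay of matrix coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Consider a real algebraic group $G$, a lattice $\Gamma\subset G$, and the space $X=G/\Gamma$ with its invariant probability measure $m_X$. Ratner \cite{Ra} proved that each orbit of a unipotent flow on $X$ is uniformly distributed in a homogeneous subspace. Shah \cite{Sh} extended this to trajectories of regular algebraic maps $\Theta:\R^k\to G$, that is, maps with polynomial matrix entries, averaged over balls or, for maps of product type, over boxes. Zhang treated the boxes
\[
B_T=[0,T^{\lambda_1}]\times\cdots\times[0,T^{\lambda_k}]
\]
without the product assumption.

\begin{theorem}[Zhang \cite{Z}]
Suppose that $\Theta(\boldsymbol 0)=e$ and that the smallest closed subgroup $F\supset\Theta(\R^k)$ with $F\Gamma$ closed is semisimple and algebraic. Then $\{\Theta(\vx)\Gamma:\vx\in B_T\}$ equidistributes in $F\Gamma/\Gamma$ as $T\to\infty$.
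\end{theorem}

Further results for real parameters appear in \cite{BSX,X}. All of these are analogues of Weyl's theorem, but Weyl's theorem itself concerns \emph{integer} parameters. Shah and Margulis asked whether equidistribution persists at polynomial integer times and at primes; see \cite{Sh} and \cite[\S4]{Gor}. For polynomial times on nilmanifolds it does \cite{Lei}. For simple groups the question is open even for the horocycle flow at the times $n^2$. Venkatesh \cite{V} proved equidistribution at the times $n^{1+\gamma}$ for small $\gamma$, and Kanigowski and Radziwi{\l}{\l} \cite{KR} proved density results at subquadratic times; see also \cite{And}. For primes and products of two primes, see \cite{SU,FKR}.

We prove a discrete theorem in every degree, at the cost of using several variables, as in Waring's problem. From now on $G$ is connected and simple, with Lie algebra $\g$ of dimension $D$, and $\Theta(\boldsymbol 0)=e$. After rescaling $T$ we assume $\lambda_i\ge1$ for all $i$. Put
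\[
\cB_T=B_T\cap\Z^k,\qquad \Theta_s(\vx_1,\dots,\vx_s)=\Theta(\vx_s)\cdots\Theta(\vx_1).
\]
We say that $\Theta$ is \emph{generating} if its image lies in no proper algebraic subgroup. Give the $i$-th coordinate of each $\vx_j$ the weight $\lambda_i$. Let $a_s$ and $b_s$ be the weighted degrees of $\Ad\Theta_s$ and $\bigwedge^2\Ad\Theta_s$. We say that $\Theta$ is \emph{proximal} if $\sup_s(2a_s-b_s)=\infty$. In other words, a typical long product has one dominant singular value.

Let $\cS(f)$ denote the $C^l$ norm of $f$, where $l$ is a large integer depending only on $G$.

\begin{definition}
The map $\Theta$ \emph{equidistributes from} a set $\Omega\subset X$ if there is an $s_0$ such that, for each $s\ge s_0$, some $\kappa>0$ has the following property. For all $x\in\Omega$, $T\ge1$, $f\in C_c^\infty(X)$, and all sets $A_1,\dots,A_s\subset\cB_T$ with $\#A_j\ge T^{-\kappa}\#\cB_T$,
\begin{equation}\label{eq:main}
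\Bigl|\frac{1}{\#A_1\cdots\#A_s}\sum_{\vn\in A_1\times\cdots\times A_s}f(\Theta_s(\vn)x)-\int_X f\,dm_X\Bigr|\ll T^{-\kappa}\cS(f).
\end{equation}
The implied constant may depend on $s$ and on a compact set containing $x$.
\end{definition}

For instance, $A_j$ may be all of $\cB_T$, or the set of its points with prime coordinates.

We say that $\Theta$ has \emph{algebraic coefficients} if this is true of $\Ad\Theta$ in some basis of $\g$. If $\Gamma$ is arithmetic and not cocompact, then $\Ad\Gamma$ preserves a lattice $\g_\Z\subset\g$. In this case we call $g\Gamma$ \emph{Diophantine} if, for some $\tau$,
\[
\|\Ad g-a\beta\|\gg\|\beta\|^{-\tau}\qquad\text{for all }a\in\R\text{ and }0\ne\beta\in\End(\g_\Z).
\]
The remaining points form a set of Hausdorff dimension zero. The following is the main result.

\begin{theorem}\label{thm:main}
Let $\Theta:\R^k\to G$ be a generating, proximal, regular algebraic map with $\Theta(\boldsymbol0)=e$.
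\begin{enumerate}
\item If $\Gamma$ is arithmetic and cocompact, and $\Theta$ has algebraic coefficients, then $\Theta$ equidistributes from $X$.
\item If $\Gamma$ is arithmetic and not cocompact, $\Theta$ has algebraic coefficients, and one of the polynomials $\tr\Ad\Theta_s$ has an irrational coefficient, then $\Theta$ equidistributes from $X$.
\item If $\Gamma$ is arithmetic and not cocompact, and $\Theta(\Z^k)\subset\Gamma$, then $\Theta$ equidistributes from $\{x\}$ for every Diophantine point $x$.
\item If $\Gamma$ is any lattice, then $\vx\mapsto\Theta(\rho\vx)$ equidistributes from $X$ for all $\rho\in\R$ outside a set of Hausdorff dimension zero.
\end{enumerate}
\end{theorem}

In (3) some condition on $x$ is necessary, because rational points have finite orbits. The four cases come from one criterion, which has no arithmetic hypothesis.

\begin{theorem}\label{thm:criterion}
Let $\Theta$ be as above and let $\Gamma$ be any lattice. Then either $\Theta$ equidistributes from $X$, or there is an $A$ with the following property. For all $\ell$ and $t$ there are arbitrarily large $T$ and points $y,z\in X$ such that $\dist(\Theta_\ell(\vn)y,z)\le T^{-t}$ for a proportion at least $T^{-A}$ of the $\vn\in\cB_T^\ell$.
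\end{theorem}

\begin{example}
Let $G=SL_2(\R)$. Then $b_s=a_s$, and $a_s\to\infty$ by Lemma \ref{lem:contract}, so every generating map is proximal. Fix any $r\ge1$ and a large $s$, and consider the points
\[
\begin{pmatrix}1&0\\ m_s^r&1\end{pmatrix}\begin{pmatrix}1&n_s^r\\0&1\end{pmatrix}\cdots\begin{pmatrix}1&0\\ m_1^r&1\end{pmatrix}\begin{pmatrix}1&n_1^r\\0&1\end{pmatrix}x,
\]
where the $m_j,n_j\le T$ are integers, or primes. On a compact arithmetic quotient they equidistribute for every $x$. On $SL_2(\R)/SL_2(\Z)$ they equidistribute for every Diophantine $x$, and for every $x$ if $n_j^r$ is replaced by $\sqrt2\,n_j^r$. These samples are very sparse: there are about $T^{2s}$ matrices, in a ball of volume about $T^{4rs}$. The theorem applies equally to maps that are not of product type, such as
\[
\Theta(x_1,x_2)=\begin{pmatrix}1+x_1x_2&-x_1^2\\ x_2^2&1-x_1x_2\end{pmatrix}.
\]
\end{example}

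\begin{example}
If the top-degree part of $\Ad\Theta$ has rank one and is not nilpotent, then $a_s=sa_1$, $b_s\le sb_1$ and $b_1<2a_1$. Hence $\Theta$ is proximal. In a split group such as $SL_n(\R)$, this covers $\exp(x_2^rN^-)\exp(x_1^rN^+)$, where $N^+$ and $N^-$ are regular nilpotent elements of opposite Borel subalgebras which generate $\g$.
\end{example}

\begin{remark}
The case $s=1$, which is the original question, remains open, and our proof gives no explicit value of $s_0$. We do not treat non-proximal maps, or the Liouville points in case (3).
\end{remark}

The main difficulty is that consecutive sample points are far apart. The shift in the parameter that produces unipotent invariance in \cite{Sh,Z} is therefore unavailable. Instead we regard $\Theta_s(\vn)x$ as a random walk. In the work of Benoist and Quint \cite{BQ}, of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}, and of B\'enard and He \cite{BH1,BH2}, the law of a step is fixed and the number of steps grows. Here the number of steps is fixed and their law escapes to infinity.

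The closest earlier work is \cite{BH1,BH2}. From there and from \cite{LMW} we take the overall plan: a closing lemma, growth of dimension, and a final application of the spectral gap in the manner of \cite{V}. Submodular inequalities are used to preserve dimension in \cite{BH2}. Our growth step is different. We minimize the local dimension over all long trajectories and all nearly round neighborhoods. Pulling a minimizer back along the trajectory gives many minimizers, and by submodularity their sums and intersections are minimizers too. Proximality then produces a pencil of slabs to which Marstrand's argument applies, in an information-theoretic form close to that of Lutz and Stull \cite{LS}. No sum-product theorem is needed.

We use the following conventions.

(1) We fix a Euclidean norm on $\g$. It defines a right-invariant metric on $G$ and the metric $\dist$ on $X$.

(2) The map $\Theta$ is always generating and proximal. Then $\g$ is absolutely simple, since a complex structure would force $b_s=2a_s$.

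(3) We put $\lambda=\sum_i\lambda_i$, $d=\lceil a_1\rceil$ and $r_0=Dd$. The matrix $\Ad g^{-1}$ is the transpose of $\Ad g$ for the Killing form. So $a_s$ and $b_s$ are also the degrees for $\Theta_s^{-1}$, and $\|\Ad\Theta(\vn)^{\pm1}\|\ll T^d$ on $\cB_T$.

Section \ref{sec:nondiv} introduces generic trajectories and proves their nondivergence. Section \ref{sec:dim} defines local dimension and states the dichotomy that it satisfies. Section \ref{sec:closing} excludes one side of the dichotomy in the four cases of Theorem \ref{thm:main}. Section \ref{sec:proof} proves the main theorems, and Section \ref{sec:dich} proves the dichotomy.

\section{Nondivergence of generic discrete trajectories}\label{sec:nondiv}

\subsection{Polynomials at integer points}
Write $\|P\|_B=\sup_B\|P\|$.

\begin{lemma}\label{lem:good}
Let $P\neq0$ be a vector-valued polynomial of bounded degree, and let $B$ be a box with all sides at least $N\ge1$. For $N^{-1}\le\epsilon\le1$, the proportion of integer points of $B$ with $\|P\|\le\epsilon\|P\|_B$ is $O(\epsilon^{c_1})$. The constants depend only on the degree and the number of variables.
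\end{lemma}

\begin{proof}
On a unit cube meeting $B$, the polynomial varies by $O(\|P\|_B/N)$. Thicken each such integer point to a unit cube, and apply the $(C,\alpha)$-good property of polynomials \cite[\S3]{KM2} to $\|P\|^2$ on the tripled box.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $V$ be a finite-dimensional complex normed space. Let $\Psi:\R^k\to GL(V)$ be such that $\Psi$ and $\Psi^{-1}$ are polynomial and $\Psi(\boldsymbol0)=I$. Suppose that the space $V_0$ of fixed vectors has an invariant complement $V_1$. For every small $c>0$ there is a $c'>0$ such that, for all large $T$:
\begin{enumerate}
\item $\E_{\vn\in\cB_T}\|\Psi(\vn)^{\pm1}v\|^{-c}\le T^{-c'}\|v\|^{-c}$ for all $0\ne v\in V_1$;
\item for all $s$ and all lines $\xi\not\subset V_0$ and $\xi'$, the proportion of $\vn\in\cB_T^s$ with $\Psi_s(\vn)\xi=\xi'$ is at most $T^{-c's}$.
\end{enumerate}
\end{lemma}

\begin{proof}
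Let $v\in V_1$ be a unit vector. By compactness, $\Psi^{\pm1}v$ has a nonconstant coefficient of size $\gg1$, so its supremum on $B_T$ is $\gg T$. By Lemma \ref{lem:good}, $\|\Psi(\vn)^{\pm1}v\|\ge T^{1/2}$ outside a proportion $O(T^{-c_1/3})$ of points. Also $\|\Psi(\vn)^{\pm1}v\|\ge T^{-O(1)}$ always. This gives (1) for small $c$.

For (2), we may project to $V_1$. Consider the operator $\mathcal M\phi(v)=\E\,\phi(\Psi(\vn)v)$ on $\ell^2(V_1\setminus\{0\})$. By (1) and the Schur test with weight $\|v\|^{-c}$, we have $\|\mathcal M\|\le T^{-c'}$. Let $v$ and $v'$ span $\xi$ and $\xi'$. Only finitely many scalars $a$ occur in equations $\Psi_s(\vn)v=av'$. Let $Z$ run through a F{\o}lner sequence of the abelian group that they generate. Then $\langle\mathcal M^s1_{Zv'},1_{Zv}\rangle/\#Z$ tends to the proportion in question.
\end{proof}

\subsection{Coarse dimension}
To avoid repeated pigeonholing, we use Hrushovski's coarse dimension. Take the structure $(V_{\omega+\omega},\in)$, which contains all our objects. Add a well-ordering, and constants for the fixed data. We work in its ultrapower along a nonprincipal ultrafilter on $\mathbb N$. Because of the well-ordering, an object obtained from parameters by a fixed construction, arbitrary choices included, is definable from those parameters.

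Let $T\in{}^*\R$ be positive and unlimited. For a scalar, vector or matrix $w$, put
\[
\lg w=\st\log_T\|w\|.
\]
A \emph{parameter set} is a finite tuple $C$ that includes $T$. Juxtaposition denotes concatenation of tuples. Define
\[
\delta(a/C)=\inf\{\lg\#Y:\ a\in Y,\ Y\text{ definable over }C\}.
\]
This behaves like conditional entropy in base $T$, and it decreases when $C$ grows. Cardinality is definable in our structure, so the following standard facts apply \cite[\S2]{Hr}, \cite[\S2.1]{BB}.
\begin{itemize}
\item[(D1)] $\delta(ab/C)=\delta(a/C)+\delta(b/Ca)$.
\item[(D2)] A nonempty set $Y$ definable over $C$ contains some $a$ with $\delta(a/C)=\lg\#Y$. If $C\subset C'$, then for every $a$ there is an $a'$ of the same type over $C$ with $\delta(a'/C')=\delta(a/C)$.
\item[(D3)] $\delta(a/C)$ depends only on the type of $(a,C)$.
\end{itemize}
We say that $a$ is \emph{determined by} $C$ if $\delta(a/C)=0$. By (D1), adding such an element to $C$ changes no dimension, and we do so freely.

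Let $B$ be a box determined by $C$, with sides between $T^{1/3}$ and $T^{O(1)}$. An integer point $\vn\in B$ is \emph{generic over} $C$ if $\delta(\vn/C)=\lg\vol B$. Unless stated otherwise, $B$ is a power of $B_T$. Let $P$ be a polynomial of standard degree whose coefficients are determined by $C$. By Lemma \ref{lem:good},
\begin{equation}\label{eq:generic}
\lg P(\vn)=\lg\|P\|_B\qquad\text{for generic }\vn\in B.
\end{equation}
In particular, $\lg P(\vn)\ge\lg P(\boldsymbol0)$ if $\boldsymbol0\in B$.

\subsection{Paths}
From now on we fix a nonempty set $\Omega\subset X$ of starting points.

\begin{definition}
A \emph{path} of length $j\ge0$ over $C$ consists of a point $x=g\Gamma\in{}^*\Omega$, determined by $C$ and with $\lg\Ad g=0$, and a tuple $\vn\in\cB_T^j$ generic over $C$. Its points are $y_i=\Theta_i(\vn_1,\dots,\vn_i)x$, and its \emph{endpoint} is $y_j$.
\end{definition}

By (D1), each $\vn_{i+1}$ is generic over $Cy_i$.

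\begin{proposition}\label{prop:nondiv}
There is an integer $c_0$, depending only on $G$, $\Gamma$ and $d$, such that every point of every path has the form $g\Gamma$ with $\lg\Ad g\le c_0$.
\end{proposition}

\begin{proof}
We may assume that $X$ is not compact. By Margulis' arithmeticity theorem \cite{Mar}, either $\Gamma$ is arithmetic or $G$ has real rank one.

Suppose that $\Gamma$ is arithmetic. To $y=g\Gamma$ attach the lattice $\Lambda_y=\Ad(g)\g_\Z$. By reduction theory \cite{Bor}, $g$ can be chosen so that $\|\Ad g\|$ is polynomially bounded in the inverse length of a shortest nonzero vector of $\Lambda_y$. We argue as in \cite{EMM}. Put $q(i)=r_0\,i(D-i)$. It suffices to prove, by induction along the path, that
\[
\lg\cov\Delta\ge-q(i)\qquad\text{for all subgroups }\Delta\subset\Lambda_y\text{ of rank }i.
\]
This holds at $x$. Suppose that it holds at $y$ and fails at $\Theta(\vn)y$, for the image of a primitive subgroup $\Delta\subset\Lambda_y$ of rank $i$. Then $\lg\cov\Delta<-q(i)+r_0$. If another primitive subgroup $\Delta'$ of rank $i$ satisfied the same bound, we would get
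\[
-2q(i)+2r_0\le\lg\cov(\Delta\cap\Delta')+\lg\cov(\Delta+\Delta')\le\lg\cov\Delta+\lg\cov\Delta'<-2q(i)+2r_0.
\]
So $\Delta$ is the unique primitive subgroup of rank $i$ and least covolume, and it is determined by $Cy$. Apply \eqref{eq:generic} to its Pl\"ucker vector. This gives $\lg\cov(\Ad\Theta(\vn)\Delta)\ge\lg\cov\Delta\ge-q(i)$, a contradiction.

In rank one, the cusps provide finitely many vectors $p_i$ in an exterior power of $\g$ with two properties \cite{GR}. Up to sign, at most one vector of $\bigcup_i g\Gamma p_i$ is shorter than a fixed constant. Moreover, the coset $g\Gamma$ has a representative whose norm is polynomially bounded in terms of the inverse length of the shortest of these vectors. The same induction shows that they all have $\lg\ge-r_0-1$.
\end{proof}

Since $\Gamma$ is discrete, it follows that $w\mapsto\exp(w)y$ is injective on $\{w:\lg w<-c_0\}$ for every point $y$ of a path.

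\section{Local dimension along discrete trajectories}\label{sec:dim}

Let $\cO=\{a\in{}^*\R:\lg a\le0\}$. This is a valuation ring whose residue field has characteristic zero. A \emph{module} is the $\cO$-span $L$ of a basis of ${}^*\g$. One should picture the ellipsoid defined by this basis, up to factors $T^{o(1)}$. The round modules are
\[
\fb_t=\{w\in{}^*\g:\lg w\le-t\}.
\]
The \emph{depth} $v(L)$ is $-\lg\det$ of a basis of $L$, so that $v(\fb_t)=Dt$. The \emph{eccentricity} $\ecc L$ is the least value of $t'-t$ with $\fb_{t'}\subset L\subset\fb_t$.

A module is \emph{determined by} $C$ if one of its bases is. Then so is $T^rL$ for any real $r$, because $T^r$ may be replaced by one of $O(\log T)$ powers of $2$. Two ellipsoids can be diagonalized simultaneously. Hence, if $L$ and $L'$ are determined by $C$, so are $L+L'$ and $L\cap L'$, and
\begin{equation}\label{eq:modular}
v(L+L')+v(L\cap L')=v(L)+v(L').
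\end{equation}

In any one statement below, all modules are assumed to lie between $\fb_{2t}$ and $\fb_t$ for a common $t>c_0+1$. For $w,w'\in\fb_t$ we have
\[
\log(\exp w\exp w')\in w+w'+\fb_{2t}.
\]
So $\exp L$ is a group. Write $y\sim_Ly'$ if $y'\in\exp(L)y$.

Given a basis of $L$, let $\cE$ be its ellipsoid and put $U=\exp\cE$. Choose a maximal set $\mathcal N\subset{}^*X$ such that the sets $Uz$, $z\in\mathcal N$, are disjoint. Let $\pi_L(y)$ be the first $z\in\mathcal N$ with $y\in U^2z$. The map $\pi_L$ is definable from the basis, and $\pi_L(y)\sim_Ly$.

\begin{lemma}\label{lem:net}
Let $L\subset L'$ be determined by $C$, and let $z\sim_{L'}y$. Then $\delta(\pi_Ly/Cz)\le v(L)-v(L')$.
\end{lemma}

\begin{proof}
Let $\cE'$ be the ellipsoid of $L'$, and let $\epsilon>0$ be a small rational number. The point $\pi_Ly$ belongs to $\mathcal N\cap\exp(T^\epsilon\cE')z$. Write the elements of this set as $g'z$ with $g'\in\exp(T^\epsilon\cE')$. The sets $Ug'$ are disjoint subsets of $\exp(T^{2\epsilon}\cE')$. Compare volumes and let $\epsilon\to0$.
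\end{proof}

\begin{definition}
For $L$ determined by $C$, the \emph{local dimension} of $y$ is
\[
h(y,L/C)=\delta(\pi_Ly/C)=\min\{\delta(z/C):z\sim_Ly\}.
\]
\end{definition}

The second equality is the case $L'=L$ of Lemma \ref{lem:net}. It shows that $h$ does not depend on any choices, that it decreases when $C$ grows, and that
\begin{equation}\label{eq:equiv}
h(gy,\Ad(g)L/C)=h(y,L/C)\qquad\text{if $g$ is determined by }C.
\end{equation}

\begin{lemma}\label{lem:h}
Let $y$ be the endpoint of a path over $C$, let $L$ and $L'$ be determined by $C$, and write $h(L)=h(y,L/C)$.
\begin{enumerate}
\item We have $h(L)\le v(L)$. If $L\subset L'$, then
\[
h(L)-h(L')=\delta(\pi_Ly/C\,\pi_{L'}y)\in[0,\,v(L)-v(L')].
\]
\item $h(L+L')+h(L\cap L')\le h(L)+h(L')$.
\item If the path is also a path over $C'\supset C$, then $h(y,L/C')=h(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition \ref{prop:nondiv}, $m_X(U\pi_Ly)\gg\vol\cE$. There are $O(1/\vol\cE)$ points of $\mathcal N$ with this property, which gives the first bound. The rest follows from Lemma \ref{lem:net} and (D1).

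(2) Let $z=\pi_Ly$, $z'=\pi_{L'}y$ and $z_+=\pi_{L+L'}y$. Write $y=\exp(w)z=\exp(w')z'$ with $w\in L$ and $w'\in L'$. By injectivity there is a unique $u\in\fb_t$ with $z'=\exp(u)z$. It is determined by $Czz'$, and $u\in w-w'+\fb_{2t}$. In a basis that diagonalizes both ellipsoids, assign each coordinate of $u$ to the ellipsoid that is longer in that direction. This gives a decomposition $u=u_1-u_2$ with $u_1\in L$ and $u_2\in L'$, determined by $Czz'$. Now $w-u_1\in L\cap L'$, so $\exp(u_1)z\sim_{L\cap L'}y$. Therefore
\begin{align*}
h(L\cap L')\le\delta(zz'/C)&\le\delta(z_+/C)+\delta(z/Cz_+)+\delta(z'/Cz_+)\\
&=h(L)+h(L')-h(L+L').
\end{align*}

(3) The point $z=\pi_Ly$ is determined by $C\vn$, so $\delta(\vn/C)=\delta(z/C)+\delta(\vn/Cz)$. When $C$ is replaced by $C'$, the left side is unchanged and neither term on the right increases.
\end{proof}

For $v\ge v_0:=D(c_0+2r_0+2)$, define
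\[
\Phi(v)=\lim_{s\to\infty}\ \inf h(y,L/C).
\]
The infimum is over all unlimited $T$, all parameter sets $C$, all endpoints $y$ of paths over $C$ of length at least $s$, and all modules $L$ determined by $C$ with $v(L)=v$ and $\ecc L\le r_0$.

The infimum increases with $s$. Rescaling $L$ and using Lemma \ref{lem:h}(1), we see that it is a nondecreasing $1$-Lipschitz function of $v$ with values in $[0,v]$. Hence the same is true of $\Phi$, and the convergence is locally uniform.

The main technical result is the following. Its proof is deferred to Section \ref{sec:dich}.

\begin{proposition}[Dichotomy]\label{prop:dich}
Either $\Phi$ is bounded, or $\Phi(v)/v\to1$ as $v\to\infty$.
\end{proposition}

\section{Closing lemmas and trajectories near finite orbits}\label{sec:closing}

\begin{lemma}\label{lem:cluster}
Suppose that $\Phi$ is bounded. Then there is an $A$ such that, for all integers $\ell,t\ge1$, there are an unlimited $T$, a point $y$ of a path, and a point $z\in{}^*X$ for which the set
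\[
\cW=\{\vm\in\cB_T^\ell:\dist(\Theta_\ell(\vm)y,z)\le T^{-t}\}
\]
satisfies $\#\cW\ge T^{-A}\#\cB_T^\ell$.
\end{lemma}

\begin{proof}
Take $A=\sup\Phi+2$. There are a path of length $j\ge\ell$ and a module $L\subset\fb_{t+1}$ with $h(y_j,L/C)\le A-1$. Put $y=y_{j-\ell}$ and $z=\pi_Ly_j$. The last $\ell$ steps of the path form a tuple $\vm\in\cW$. By (D1), $\delta(\vm/Cyz)\ge\ell\lambda-A+1$.
\end{proof}

In the rest of this section, assume that $\Phi$ is bounded and identify elements of $G$ with their adjoint matrices. We first fix $\ell$ so that $c'\ell>A+1$, where $c'$ is the least of the constants given by Lemma \ref{lem:contract} for the finitely many maps $\Psi$ used below. We then take $t$ large. The symbol $O(1)$ may depend on $\ell$ but not on $t$.

Write $y=g\Gamma$ with $\lg g\le c_0$. A \emph{loop} is a matrix $\Theta_\ell(\vm')^{-1}\Theta_\ell(\vm)$ with $\vm,\vm'\in\cW$. Every loop $w$ satisfies $\dist(wy,y)\le T^{-t+O(1)}$. So there is a $\gamma\in{}^*\Gamma$ with
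\begin{equation}\label{eq:loop}
\|g^{-1}wg-\gamma\|\le T^{-t+O(1)},\qquad\|\gamma\|\le T^{O(1)}.
\end{equation}
The same holds for a product $w$ of boundedly many loops and the product $\gamma$ of the corresponding elements. In particular,
\begin{equation}\label{eq:trace}
|\tr w-\tr\gamma|\le T^{-t+O(1)}.
\end{equation}

\begin{proposition}\label{prop:mesh}
Let $\Omega=X$. The set of $\rho\ne0$ for which the function $\Phi$ of the map $\vx\mapsto\Theta(\rho\vx)$ is bounded has Hausdorff dimension zero.
\end{proposition}

\begin{proof}
Let $\rho$ be such a number, and form the loops of $\Theta(\rho\,\cdot)$. For a random loop $w$, Lemma \ref{lem:contract}(1) gives
\[
\E\|wv\|^{-c}\le T^{2A-2c'\ell}\|v\|^{-c}\le T^{-2}\|v\|^{-c}.
\]
So the joint spectral radius of the set of loops is at least $T^{2/c}$. Bochi's inequality \cite[Theorem B]{Boc} states that the joint spectral radius of a bounded set of $D\times D$ matrices is at most a constant times $\max(\text{spectral radius of }w)^{1/i}$. Here $w$ runs over products of $i\le i_0$ members of the set, and both constants depend only on $D$. Hence some bounded product of loops has unlimited spectral radius. By Newton's identities, one of its first $D$ powers has unlimited trace.

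Regard this trace as a function of the mesh. It is a polynomial $P$ of degree at most $l'=O(1)$, with $P(0)=D$ and $|P(\rho)-P(0)|\ge1$. By \eqref{eq:trace},
\[
|P(\rho)-\tr\gamma|\le T^{-t+O(1)}.
\]
By transfer, such $P$ and $\gamma$ exist for arbitrarily large real $T$, which we may round up to powers of $2$. For each $T$ there are $T^{O(1)}$ possible pairs $(P,\gamma)$. Each pair confines $\rho$, within a given bounded interval, to $O(1)$ intervals of length $T^{(-t+O(1))/l'}$. The exponents $O(1)$ do not depend on $\rho$. Since $t$ is arbitrary, the numbers $\rho$ with a given value of $\ell$ form a set of dimension zero. Take the union over $\ell$.
\end{proof}

Now let $\Gamma$ be arithmetic. We recall what this means for an absolutely simple group \cite{Bor,Mar}. There are a number field $K\subset\R$ and a $K$-form $\g_K$ preserved by $\Gamma$. In a basis of $\g_K$, the elements of $\Gamma$ have bounded denominators, and their images under the other embeddings of $K$ are bounded. By Godement's criterion, $\Gamma$ is cocompact if and only if $\g_K$ has no nonzero nilpotent element. If $\Gamma$ is not cocompact, then $K=\Q$.

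\begin{lemma}\label{lem:iota}
Suppose that $\Gamma$ is arithmetic and that $\Theta$ has algebraic coefficients. For large $t$, the bounded products of loops span $\End({}^*\g)$, and there is an algebra automorphism $\iota$ that sends each loop $w$ to the element $\gamma$ in \eqref{eq:loop}.
\end{lemma}

\begin{proof}
The two traces in \eqref{eq:trace} lie in a fixed number field. They have bounded denominators, and their conjugates have size $T^{O(1)}$. By Liouville's inequality they are equal for all products of at most $3D^2$ loops, once $t$ is large.

Suppose that all loops preserve a proper nonzero complex subspace $W$. Then $\Theta_\ell(\vm)W$ is constant on $\cW$. Apply Lemma \ref{lem:contract}(2) to the Pl\"ucker line of $W$. It shows that $W$ is $G$-invariant, which is impossible. By Burnside's theorem the loops generate the full matrix algebra. So there is a basis $w_1,\dots,w_{D^2}$ consisting of products of at most $D^2$ loops.

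Let $\gamma_i$ be the corresponding products, and define $\iota(w_i)=\gamma_i$. The two families have the same Gram matrix for the trace form, so $\iota$ is bijective. The equalities $\tr(w_iw_jw_m)=\tr(\gamma_i\gamma_j\gamma_m)$ show that $\iota$ is multiplicative. The equalities $\tr(ww_i)=\tr(\gamma\gamma_i)$ show that $\iota(w)=\gamma$ for each loop $w$.
\end{proof}

\begin{proposition}\label{prop:arith}
In cases (1) and (2) of Theorem \ref{thm:main}, with $\Omega=X$, the function $\Phi$ is unbounded.
\end{proposition}

\begin{proof}
Suppose not. By transfer we may take $T$ to be a large real number. Let $E\subset\R$ be a number field containing $K$ and the coefficients of $\Theta$. Put $\Theta'=\iota\circ\Theta$, written in a basis of $\g_K$. By the Skolem--Noether theorem, the matrix $\Theta'$ is conjugate over $E$ to the matrix of $\Theta$ in its algebraic basis.

Let $\sigma:E\to\bC$ be an embedding that fixes $K$. It fixes $\iota(w)$ for every loop $w$. Hence
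\[
\Theta'^{\sigma}_\ell(\vm)\,\Theta'_\ell(\vm)^{-1}\quad\text{is constant on }\cW.
\]
The action $b\mapsto\Theta'^\sigma(\vx)\,b\,\Theta'(\vx)^{-1}$ is conjugate to the action $b\mapsto\Theta^\sigma(\vx)\,b\,\Theta(\vx)^{-1}$, which does not depend on $T$. It is a tensor product of two irreducible representations, so it is completely reducible by Chevalley's theorem. The conclusion of Lemma \ref{lem:contract}(2) is invariant under conjugation. It shows that $b=I$ is a fixed vector, that is, $\Theta'^\sigma=\Theta'$.

So $\Theta'$ has coefficients in $K$, and hence so do all the polynomials $\tr\Theta_s$. This excludes case (2).

Next write $\iota(b)=\beta b\beta^{-1}$ with $\beta\in GL(\g)$. The tensor $\beta^{-1}[\beta\,\cdot,\beta\,\cdot]$ is fixed by all loops. By Lemma \ref{lem:contract}(2) it is fixed by $G$. So $\Theta'$ takes values in $\mathrm{Aut}(\g)$.

Restrict $\Theta'$ to a rational line on which it is not constant, and call the resulting curve $\phi(x)$. Then $\dot\phi\phi^{-1}$ is a nonzero polynomial with coefficients in $\mathrm{Der}(\g_K)=\mathrm{ad}\,\g_K$. Let $Zx^q$ be its leading term. By induction, the coefficient of $x^{qi}$ in $\phi^{(i)}\phi^{-1}$ is $Z^i$. Since $\phi^{(i)}=0$ for large $i$, the element $Z$ is nilpotent. So $\Gamma$ is not cocompact, which excludes case (1).
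\end{proof}

\begin{proposition}\label{prop:dioph}
In case (3) of Theorem \ref{thm:main}, with $\Omega=\{x\}$, the function $\Phi$ is unbounded.
\end{proposition}

\begin{proof}
Use a basis of $\g_\Z$. For a nonsingular integer matrix $\beta$, put $\hat\beta=|\det\beta|^{-1/D}\beta$. Given an integer $A_1$ and a point $y=g\Gamma$, let
\[
\mathcal R(y)=\{g\hat\beta^{-1}-I:\ 0<|\det\beta|\le T^{A_1}\}.
\]
This set depends only on $y$. Since $\Theta(\vn)\in{}^*\Gamma$, we have $\mathcal R(\Theta(\vn)y)=\Theta(\vn)\mathcal R(y)\Theta(\vn)^{-1}$.

We claim that there is an $A_3$, depending only on $A_1$ and $x$, such that $\lg\ge-A_3$ on $\mathcal R(y)$ for every point $y$ of every path. Choose $g$ with $\lg g\le c_0$. If $g\hat\beta^{-1}-I$ is infinitesimal, then $\lg\beta\le A_1+c_0$. Distinct rays through such integer matrices make an angle at least $T^{-2(A_1+c_0)-1}$. So, for some $A_2$ depending only on $A_1$, the set $\mathcal R(y)$ has at most one element with $\lg<-A_2$. That element is determined by $Cy$.

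Choose $A_3>A_2+2d$ so that the claim holds at $x$. This is possible because $x$ is Diophantine. Suppose that the claim holds at $y$. An element of $\mathcal R(\Theta(\vn)y)$ with $\lg<-A_3$ would be the conjugate of an element of $\mathcal R(y)$ with $\lg<-A_2$. By \eqref{eq:generic}, conjugating this determined element by $\Theta(\vn)$ does not decrease its $\lg$. This is a contradiction, so the claim follows by induction.

Now suppose that $\Phi$ is bounded, and apply Lemma \ref{lem:iota}. The $w_i$ and $\gamma_i$ are integer matrices of size $T^{O(1)}$. The solutions of the equations $w_i\beta=\beta\gamma_i$ form a line. By Cramer's rule, $\iota(b)=\beta^{-1}b\beta$ for an integer matrix $\beta$ of size $T^{O(1)}$. By \eqref{eq:loop}, $g\hat\beta^{-1}$ commutes with each $w_i$, and hence with each matrix unit, up to an error $T^{-t+O(1)}$. Its determinant is $\pm1$, so it lies within $T^{-t+O(1)}$ of $\pm I$. After changing the sign of $\beta$ if necessary, this contradicts the claim for large $t$.
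\end{proof}

\section{Proof of the main theorems}\label{proof-main}\label{sec:proof}

We use decay of matrix coefficients in the following form \cite[\S2.4]{KM1}, \cite{Bek}. There is a $c>0$ such that, for real functions $f$ of mean zero with $\cS(f)<\infty$,
\begin{equation}\label{eq:mixing}
\Bigl|\int_X f(gy)f(y)\,dm_X(y)\Bigr|\ll\|\Ad g\|^{-c}\cS(f)^2.
\end{equation}

\begin{proposition}\label{prop:equi}
If $\Phi$ is unbounded, then $\Theta$ equidistributes from $\Omega$.
\end{proposition}

\begin{proof}
Decrease $c$ so that Lemma \ref{lem:contract}(1) holds for $\Ad\Theta$, with some constant $c'$. Fix a rational number $0<\epsilon\le c'/8$. By Proposition \ref{prop:dich}, we can choose an integer $\ell$ such that $t=(d+1)\ell$ satisfies $Dt\ge v_0$ and $\Phi(Dt)>Dt-\epsilon\ell$. Then there is an $s_1$ such that
\begin{equation}\label{eq:highdim}
h(y,\fb_t/C)\ge Dt-\epsilon\ell
\end{equation}
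for all endpoints $y$ of paths of length at least $s_1$. Put $s_0=s_1+\ell$, and let $s=j+\ell$ with $j\ge s_1$.

For real $T$ and $x\in\Omega$, let $\nu$ be the law of $\Theta_j(\vn)x$, where $\vn$ is uniform in $\cB_T^j$. Call a point $y$ \emph{bad} if one of the following holds:
\begin{itemize}
\item it has no representative $g$ with $\|\Ad g\|\le T^{c_0+1}$;
\item the ball of radius $T^{-t}$ around it has $\nu$-measure greater than $T^{-Dt+2\epsilon\ell}$.
\end{itemize}

We claim that there is a $\kappa_0>0$ such that the bad points have $\nu$-measure at most $T^{-\kappa_0}$, whenever $T$ is large in terms of a compact set containing $x$. Otherwise there are $T_i\to\infty$ and $x_i=g_i\Gamma\in\Omega$, with $\|\Ad g_i\|\le T_i^{1/i}$, for which this measure exceeds $T_i^{-1/i}$. In the ultrapower, (D2) gives a path over $C=(T,x)$ whose endpoint $y$ is bad. By Proposition \ref{prop:nondiv}, it is bad for the second reason. Use the round basis of $\fb_t$. Then the ball of radius $4T^{-t}$ around $\pi_{\fb_t}y$ has measure greater than $T^{-Dt+2\epsilon\ell}$. The balls of this radius centered on $\mathcal N$ have bounded overlap, so only $O(T^{Dt-2\epsilon\ell})$ of them are that heavy. This contradicts \eqref{eq:highdim}, and proves the claim.

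Now let $f$ be real, and subtract its mean. Put
\[
Qf(y)=\E\,f(\Theta_\ell(\vm)y),\qquad\vm\text{ uniform in }A_{j+1}\times\cdots\times A_s.
\]
The left side of \eqref{eq:main} is at most $T^{j\kappa}\int|Qf|\,d\nu$. The function $Qf$ has Lipschitz constant $\ll T^{d\ell}\cS(f)$. Discard the bad points from $\nu$, and spread each remaining point uniformly over the ball of radius $T^{-t}/2$ around it. The resulting measure has density $\ll T^{2\epsilon\ell}$ with respect to $m_X$. Hence
\begin{equation}\label{eq:end}
\int|Qf|\,d\nu\ll(T^{-\kappa_0}+T^{-\ell})\cS(f)+T^{2\epsilon\ell}\|Qf\|_2.
\end{equation}

Let $g$ and $g'$ be independent samples of $\Theta_\ell(\vm)$. Given $g$, choose $v$ with $\|\Ad(g)v\|=1$ and $\|v\|\ge1$. Then $\|\Ad(g'g^{-1})\|\ge\|\Ad(g')v\|$. By \eqref{eq:mixing} and $\ell$ applications of Lemma \ref{lem:contract}(1),
\[
\|Qf\|_2^2\ll\E\|\Ad(g'g^{-1})\|^{-c}\,\cS(f)^2\le T^{(\kappa-c')\ell}\cS(f)^2.
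\]
Together with \eqref{eq:end}, this proves \eqref{eq:main} for all sufficiently small $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:equi}, it suffices to show that $\Phi$ is unbounded. This is Proposition \ref{prop:arith} in cases (1) and (2), Proposition \ref{prop:dioph} in case (3), and Proposition \ref{prop:mesh} in case (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take $\Omega=X$. If $\Phi$ is unbounded, apply Proposition \ref{prop:equi}. If it is bounded, apply Lemma \ref{lem:cluster} and transfer.
\end{proof}

\section{The dichotomy for the local dimension}\label{sec:dich}

\subsection{Pulling back along a path}
Let $y_j$ be the endpoint of a path over $C$, and let $L$ be a module determined by $C$. Add the starting point and a basis of $L$ to $C$. Split the steps of the path into an initial part $\vn$ and the last $\ell$ steps $\vm_0$. Put $y=y_{j-\ell}$, and
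\[
L(\vm)=\Ad\Theta_\ell(\vm)^{-1}L.
\]
A \emph{copy} is a tuple $\vm$ of the same type as $\vm_0$ over $C\vn$. By (D2), for any $q$ there are copies $\vm_1,\dots,\vm_q$ that are jointly generic over $C\vn$. By (D1), $\vn$ is then generic over $C\vm_1\cdots\vm_q$.

\begin{lemma}\label{lem:pull}
Let $\vm$ be a copy, and let $\vn$ be generic over $C'\supset C\vm$. Then $v(L(\vm))=v(L)$ and $h(y,L(\vm)/C')\le h(y_j,L/C)$.
\end{lemma}

\begin{proof}
The depths agree because $\det\Ad=1$. By Lemma \ref{lem:h}(3), (D3) and \eqref{eq:equiv}, in that order,
\[
h(y,L(\vm)/C')=h(y,L(\vm)/C\vm)=h(y,L(\vm_0)/C\vm_0)=h(y_j,L/C\vm_0).
\]
The last quantity is at most $h(y_j,L/C)$.
\end{proof}

For $\vm\in B_T^D$, let $\theta\in[0,1]^{kD}$ be the rescaled point, obtained by dividing each coordinate by the corresponding side length. For a nonzero vector $w$ determined by $C$, put $w(\vm)=\Ad\Theta_D(\vm)^{-1}w$. Let $M(w)$ be the $\cO$-span of the coefficients of $w(\vm)$, viewed as a polynomial in $\theta$.

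\begin{lemma}\label{lem:span}
The set $M(w)$ is a module determined by $C$, and
\[
\fb_{-\lg w}\subset M(w)\subset\fb_{-\lg w-r_0}.
\]
If $\vm_1,\dots,\vm_D\in\cB_T^D$ are jointly generic over $C$, then $w(\vm_1),\dots,w(\vm_D)$ is a basis of $M(w)$.
\end{lemma}

\begin{proof}
First let $w$ be a real unit vector. Since $\Theta(\boldsymbol0)=e$, the span of the vectors $\Ad\Theta_\ell(\vx)^{-1}w$ increases with $\ell$, and does so strictly until it is $G$-invariant. So it equals $\g$ for $\ell=D$. By compactness, some $D$ coefficients of the polynomial $w(\vm)$ have determinant $\gg1$, and all its coefficients are bounded. By transfer this holds for every unit vector in ${}^*\g$. Passing from $\vm$ to $\theta$ multiplies each coefficient by a factor between $1$ and $T^{r_0}$. This gives the inclusions.

By Cramer's rule, $D$ rescaled coefficients with the largest determinant form a basis of $M(w)$. In this basis, $w(\vm)$ has coordinates $p_1(\theta),\dots,p_D(\theta)$, which are polynomials over $\cO$. Their reductions to the residue field are linearly independent. So the polynomial $\det(p_i(\theta_j))$ has nonzero reduction, and by \eqref{eq:generic} its generic value is a unit.
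\end{proof}

Apply the lemma to the longest vector $w$ in a basis of $L$. For $\ell=D$ and jointly generic $\vm_i$, we obtain
\begin{equation}\label{eq:round}
\ecc\bigl(L(\vm_1)+\cdots+L(\vm_D)\bigr)\le r_0,
\end{equation}
whatever the eccentricity of $L$.

\subsection{A supporting line}
Assume from now on that $\Phi$ is unbounded. For large $R$, the function $\Phi(v)+R/v$ attains its minimum $m(R)$ at some point $v_R$. Since $m(R)\le\Phi(\sqrt R)+\sqrt R\le2\sqrt R$, we have $v_R\to\infty$ as $R\to\infty$. Put
\[
\alpha=R/v_R^2,\qquad\epsilon_R=2\alpha v_R^{-1/2}.
\]
Minimality gives $\Phi(v)-\Phi(v_R)\ge\alpha(v-v_R)v_R/v$. Since $\Phi$ is $1$-Lipschitz, it follows that $v_R^{-2}\le\alpha\le1$. It also follows that
\begin{equation}\label{eq:support}
\Phi(v)\ge\Phi(v_R)+\alpha(v-v_R)-\epsilon_R\qquad\text{for }|v-v_R|\le v_R^{1/4}.
\end{equation}
Define the excess over this line by
\[
F(y,L/C)=h(y,L/C)-\Phi(v_R)-\alpha\,(v(L)-v_R).
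\]
By Lemma \ref{lem:h}(2) and \eqref{eq:modular}, $F$ is submodular in $L$.

Put $t_R=v_R/D$. We say that $L$ has \emph{width} at most $r$ if $\fb_{t_R+r}\subset L\subset\fb_{t_R-r}$. This property is preserved by sums and intersections. Below, $o(\alpha)$ denotes a quantity whose ratio to $\alpha$ tends to zero as $R\to\infty$. The first step removes the restriction on the eccentricity.

\begin{lemma}\label{lem:lower}
Fix $r$. Then $F(y,L/C)\ge-o(\alpha)$, uniformly over all $L$ of width at most $r$ determined by $C$, and all endpoints $y$ of paths over $C$ that are sufficiently long in terms of $R$.
\end{lemma}

\begin{proof}
For $r\le r_R:=v_R^{1/4}/D$, let $\omega(r)$ be the limit, as $s\to\infty$, of the supremum of $-F$ over modules of width at most $r$ and paths of length at least $s$. Comparing $L$ with $\fb_{t_R-r}$ gives $\omega(r)\le2Dr$.

Let $L$ have width at most $r\le r_R-r_0$. Pull it back by $D$ steps along $D$ jointly generic copies, and put $L_i=L(\vm_i)$. These modules have width at most $r+r_0$. Work at $y=y_{j-D}$ over $C\vm_1\cdots\vm_D$. Submodularity gives
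\[
F(L_1+\cdots+L_D)\le\sum_{i=1}^DF(L_i)-\sum_{i=2}^DF\bigl((L_1+\cdots+L_{i-1})\cap L_i\bigr).
\]
By Lemma \ref{lem:pull}, $F(L_i)\le F(y_j,L/C)$. By \eqref{eq:round} and \eqref{eq:support}, the left side is at least $-\epsilon_R$, up to an error that tends to zero as $j\to\infty$. Hence $D\,\omega(r)\le\epsilon_R+(D-1)\,\omega(r+r_0)$, that is,
\[
\omega(r)-\epsilon_R\le\Bigl(1-\frac1D\Bigr)\bigl(\omega(r+r_0)-\epsilon_R\bigr).
\]
Iterating, we obtain
\[
\omega(r)\le\epsilon_R+2v_R^{1/4}\Bigl(1-\frac1D\Bigr)^{(r_R-r)/r_0-1}.
\]
For fixed $r$ this is $o(\alpha)$, because $\alpha\ge v_R^{-2}$.
\end{proof}

\subsection{The slope of the supporting line}

\begin{lemma}\label{lem:slope}
We have $\alpha\to1$ as $R\to\infty$.
\end{lemma}

\begin{proof}
All modules in this proof have width bounded independently of $R$, and all paths are long enough for Lemma \ref{lem:lower} to apply. Call a module \emph{tight} at the endpoint of a path if $F\le o(\alpha)$. By Lemma \ref{lem:pull}, pulling back preserves tightness. By submodularity and Lemma \ref{lem:lower}, so do sums and intersections of boundedly many modules at the same endpoint. By Lemma \ref{lem:h}(3), tightness is unaffected when we add or remove parameters, provided that the path stays generic and the module stays determined.

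\medskip
\emph{Step 1: a tight module with one long axis.}
By the definition of $\Phi(v_R)$, there is a tight module of depth $v_R$ and eccentricity at most $r_0$, at the end of a path as long as we wish. By proximality, fix $\ell$ with $2a_\ell-b_\ell\ge3r_0+1$. Pull this module back along the last $\ell$ steps, and add these steps to the parameters. Call the new module $L$ and the new parameter set $C$.

Let $w,w_2,\dots,w_D$ be the principal axes of $L$, in decreasing order of length. By \eqref{eq:generic}, the matrix by which we pulled back has $\lg=a_\ell$, and its exterior square has $\lg=b_\ell$. Therefore
\[
\lg w-\lg w_2\ge2a_\ell-b_\ell-2r_0\ge r_0+1.
\]
Now pull back by $D$ further steps. Let $y$ be the new endpoint, and let $\vn$ be the steps that lead to it. Put $M=M(w)$. By Lemma \ref{lem:span}, every copy $\vm$ satisfies
\begin{equation}\label{eq:needle}
\cO w(\vm)\subset L(\vm)\subset\cO w(\vm)+T^{-1}M.
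\end{equation}

\medskip
\emph{Step 2: a pencil of tight slabs.}
Take copies $\vm_1,\dots,\vm_D$ that are jointly generic over $C\vn$. Put
\[
C_1=C\vm_3\cdots\vm_D,\qquad W=\sum_{i\ge3}\cO w(\vm_i).
\]
By Lemma \ref{lem:span}, we can complete $w(\vm_3),\dots,w(\vm_D)$ to a basis of $M$ that is definable over $C_1$. This identifies $M/W$ with $\cO^2$. Let $p(\theta)=(p_1(\theta),p_2(\theta))$ be the image of $w(\vm)$ in $\cO^2$.

The polynomials $p_1$ and $p_2$ have linearly independent reductions. The residue field has characteristic zero, so the Wronskian $J=p_1\nabla p_2-p_2\nabla p_1$ has nonzero reduction. By \eqref{eq:generic}, for $\vm\in\{\vm_1,\vm_2\}$ we have
\begin{equation}\label{eq:wronsk}
\lg p(\theta)=0,\qquad\lg J(\theta)=0.
\end{equation}
Put $\eta=1/2$. For $0\le r\le\eta$, define
\[
M_r=W+T^{-r}M,\qquad S(\vm)=M_\eta+\cO w(\vm).
\]
Their depths are $v(M_r)=v(M)+2r$ and $v(S(\vm))=v(M)+\eta$.

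We claim that $S(\vm)$ is tight at $y$ over $C_1\vm$, for $\vm\in\{\vm_1,\vm_2\}$. Divide each side of $B_T^D$ into $\lceil T^\eta\rceil$ equal parts, and let $B$ be the small box that contains $\vm$. There are $T^{\eta kD+o(1)}$ small boxes and $\vm$ is generic over $C_1\vn$. So, by (D1), $\vm$ is generic in $B$ over $C_1\vn B$. By (D2), there is an $\vm'$ of the same type over $C_1\vn B$ that is generic in $B$ over $C_1\vn B\vm$. It is a copy. Its dimension over $C_1\vn\vm$ is the largest possible for a point of $B$, so it equals its dimension over $C_1\vm$. By (D1), $\vn$ is generic over $C_1\vm\vm'$.

The polynomial $\theta'\mapsto\det(p(\theta),p(\theta'))$ has coefficients in $\cO$. It vanishes at $\theta$, and its gradient there is $J(\theta)$. So its supremum on the rescaled box $B$ has $\lg=-\eta$. By \eqref{eq:generic}, at the point $\theta'$ corresponding to $\vm'$,
\[
\lg\det(p(\theta),p(\theta'))=-\eta.
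\]
Since $\lg p(\theta)=0$, this means that $W+\cO w(\vm)+\cO w(\vm')=S(\vm)$. This module contains $T^{-1}M$. So \eqref{eq:needle} gives
\[
S(\vm)=L(\vm)+L(\vm')+L(\vm_3)+\cdots+L(\vm_D).
\]
The summands are tight, which proves the claim.

By Lemma \ref{lem:span}, $p(\theta_1)$ and $p(\theta_2)$ form a basis of $\cO^2$. Hence $M_\eta=S(\vm_1)\cap S(\vm_2)$, and $M_\eta$ is tight as well.

\medskip
\emph{Step 3: Marstrand's argument.}
Put $\vm=\vm_1$ and $S=S(\vm)$. Using bases definable over $C_1$ and over $C_1\vm$ respectively, put
\[
Y=\pi_{M_\eta}y,\qquad z=\pi_Sy.
\]
The point $Y$ is determined by $C_1\vn$, so
\begin{equation}\label{eq:m1}
\delta(\vm/C_1Y)=D\lambda.
\end{equation}
By (D2), choose $Y'$ of the same type as $Y$ over $C_1\vm z$, with $\delta(Y'/C_1\vm zY)=\delta(Y/C_1\vm z)$. By Lemma \ref{lem:h}, the last number equals $h(y,M_\eta/C_1)-h(y,S/C_1\vm)$. Since $S$ is tight, Lemma \ref{lem:lower} gives
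\begin{equation}\label{eq:m2}
\delta(Y'/C_1Y\vm)\ge\alpha\eta-o(\alpha).
\end{equation}

The relation $Y\sim_Sz$ is a countable conjunction of definable conditions, so also $Y'\sim_Sz$. Thus $Y'=\exp(u)Y$ with $u\in S$. By injectivity, $u$ is determined by $C_1YY'$. Let $(u_1,u_2)$ be its image in $M/W=\cO^2$, and put
\[
r=\min\{\eta,\,-\lg(u_1,u_2)\}\in[0,\eta].
\]
Then $u\in M_r$. For rational $r'\in[0,r]$, Lemma \ref{lem:net} shows that $\pi_{M_{r'}}Y'$ is determined by $C_1Y$. The points $Y'$ and $Y$ have the same type over $C_1$, so
\[
\delta(Y'/C_1Y)\le\delta(Y'/C_1\,\pi_{M_{r'}}Y')=h(y,M_\eta/C_1)-h(y,M_{r'}/C_1).
\]
Use the tightness of $M_\eta$, apply Lemma \ref{lem:lower} to $M_{r'}$, and let $r'\to r$. This gives
\begin{equation}\label{eq:m3}
\delta(Y'/C_1Y)\le2\alpha(\eta-r)+o(\alpha).
\end{equation}

Finally, we claim that the displacement $u$ reveals the direction of the slab, in the sense that
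\begin{equation}\label{eq:m4}
\delta(\vm/C_1YY')\le D\lambda-(\eta-r).
\end{equation}
This is trivial if $r=\eta$, so let $r<\eta$. Since $u\in S$, we have $(u_1,u_2)\in a\,p(\theta)+T^{-\eta}\cO^2$ for a scalar $a$ with $\lg a=-r$. Consider the polynomial
\[
P=(u_1p_2-u_2p_1)/\|(u_1,u_2)\|,
\]
whose coefficients are determined by $C_1YY'$. It satisfies $\lg P(\theta)\le r-\eta$. By \eqref{eq:wronsk}, it also satisfies $\lg\partial_iP(\theta)=0$ for some $i$.

Fix a small rational $\epsilon>0$, and a rational $\tau$ with $\eta-r-\epsilon\le\tau<\eta-r$. On each line in the $i$-th direction, the conditions $|P|\le T^{-\tau}$ and $|\partial_iP|\ge T^{-\epsilon}$ define boundedly many intervals, each of length at most $2T^{-\tau+\epsilon}$. The rescaled integer points have spacing at most $T^{-1}$, and $\tau<1$. So only a proportion $O(T^{-\tau+\epsilon})$ of $\cB_T^D$ satisfies these conditions. Letting $\epsilon\to0$ proves \eqref{eq:m4}.

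Now compute $\delta(\vm Y'/C_1Y)$ in two ways, using (D1):
\[
\delta(\vm/C_1Y)+\delta(Y'/C_1Y\vm)=\delta(Y'/C_1Y)+\delta(\vm/C_1YY').
\]
By \eqref{eq:m1}--\eqref{eq:m4},
\[
\alpha\eta\le(2\alpha-1)(\eta-r)+o(\alpha).
\]
For large $R$, this is impossible if $\alpha\le1/2$. So $\alpha>1/2$, and then $\alpha\eta\le(2\alpha-1)\eta+o(1)$. Hence $\alpha\ge1-o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dich}]
Suppose that $\Phi$ is unbounded. By Lemma \ref{lem:slope}, $v_R\sim\sqrt R$. The function $m(R)$ is concave, being a minimum of affine functions, and $1/v_R$ is a supergradient of it at $R$. Integrating gives $m(R)\sim2\sqrt R$. Taking $R=v^2$, we conclude that
\[
v\ge\Phi(v)\ge m(v^2)-v=(1-o(1))\,v.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} K. Andritsch, \emph{Density of almost squares of horospherical orbits in non-uniform quotients of $\mathrm{SL}_2(\R)\times\mathrm{SL}_2(\R)$}, arXiv:2609.24752.

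\bibitem{BB} M. Bays and E. Breuillard, \emph{Projective geometries arising from Elekes--Szab\'o problems}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021); arXiv:1806.03422.

\bibitem{Bek} M. B. Bekka, \emph{On uniqueness of invariant means}, Proc. Amer. Math. Soc. 126 (1998).

\bibitem{BH1} T. B\'enard and W. He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, arXiv:2409.03300.

\bibitem{BH2} T. B\'enard and W. He, \emph{Effective equidistribution of random walks on simple homogeneous spaces}, preprint, 2025.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Mesures stationnaires et ferm\'es invariants des espaces homog\`enes}, Ann. of Math. 174 (2011).

\bibitem{BSX} M. Bersudsky, N. A. Shah and H. Xing, \emph{Equidistribution of polynomially bounded o-minimal curves in homogeneous spaces}, arXiv:2407.04935.

\bibitem{Boc} J. Bochi, \emph{Inequalities for numerical invariants of sets of matrices}, Linear Algebra Appl. 368 (2003).

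\bibitem{Bor} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

\bibitem{BFLM} J. Bourgain, A. Furman, E. Lindenstrauss and S. Mozes, \emph{Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus}, J. Amer. Math. Soc. 24 (2011).

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998).

\bibitem{FKR} G. Forni, A. Kanigowski and M. Radziwi{\l}{\l}, \emph{Horocycle flow at product of two primes}, arXiv:2409.16687.

\bibitem{GR} H. Garland and M. S. Raghunathan, \emph{Fundamental domains for lattices in $(\R$-$)$rank 1 semisimple Lie groups}, Ann. of Math. 92 (1970).

\bibitem{Gor} A. Gorodnik, \emph{Open problems in dynamics and related fields}, J. Mod. Dyn. 1 (2007).

\bibitem{Hr} E. Hrushovski, \emph{On pseudo-finite dimensions}, Notre Dame J. Form. Log. 54 (2013).

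\bibitem{KR} A. Kanigowski and M. Radziwi{\l}{\l}, \emph{Density of orbits of horocycle flows at sub-quadratic polynomial times}, arXiv:2510.21964.

\bibitem{KM1} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2, 171 (1996).

\bibitem{KM2} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).

\bibitem{Lei} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems 25 (2005).

\bibitem{LMW} E. Lindenstrauss, A. Mohammadi and Z. Wang, \emph{Polynomial effective equidistribution}, arXiv:2202.11815.

\bibitem{LS} N. Lutz and D. M. Stull, \emph{Projection theorems using effective dimension}, Proceedings of MFCS 2018.

\bibitem{Mar} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

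\bibitem{Ra} M. Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. 63 (1991).

\bibitem{SU} P. Sarnak and A. Ubis, \emph{The horocycle flow at prime times}, J. Math. Pures Appl. 103 (2015).

\bibitem{Sh} N. A. Shah, \emph{Limit distributions of polynomial trajectories on homogeneous spaces}, Duke Math. J. 75 (1994).

\bibitem{V} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010).

\bibitem{X} H. Xing, \emph{Effective equidistribution of polynomial trajectories in $\mathrm{SL}_3(\R)/\mathrm{SL}_3(\Z)$}, arXiv:2610.20513.

\bibitem{Z} H. Zhang, \emph{Locally unipotent invariant measures and limit distribution of a sequence of polynomial trajectories on homogeneous spaces}, arXiv:2010.04547.

\end{thebibliography}

\end{document}
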